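\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PS}{\boldsymbol{S}}

\begin{document}

\title[The Lee--Sakuma groups are non-Hopfian]
{A short proof that the Lee--Sakuma groups are non-Hopfian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F06, 57K10}

\begin{abstract}
For each $m\ge 3$, Lee and Sakuma defined a $2$-generator group whose relators are those of an infinite sequence of $2$-bridge link groups. We give a short proof of their theorem that this presentation satisfies $C(4)$ and $T(4)$ and that the group is non-Hopfian. The slopes of the links, together with $\infty$, form a forward orbit of one matrix in $GL_2(\ZZ)$, and the required epimorphism is the shift along this orbit. The condition $C(4)$ is proved by looking at a few lattice points in the plane.
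\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A group is {\it non-Hopfian} if it admits a surjective endomorphism with nontrivial kernel. By a theorem of Mal'cev~\cite{Malcev}, a finitely generated group of this kind cannot be residually finite, and by a theorem of Sela~\cite{Sela} it cannot be torsion-free hyperbolic. Finitely generated examples go back to Neumann~\cite{Neumann}, finitely presented ones to Higman~\cite{Higman}, and one-relator ones to Baumslag and Solitar~\cite{BS}. Lee and Sakuma~\cite{LS} found examples with infinite small cancellation presentations coming from $2$-bridge links, and Lee~\cite{Lee} later showed that these groups are SQ-universal.

To describe them, let $u_r$ denote the relator of the upper presentation of the $2$-bridge link group of slope $r$ (see Section~\ref{subsec:presentation}). We write
\[
[m_1,m_2,\dots,m_k]=1/(m_1+1/(m_2+\cdots+1/m_k)),
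\]
and we let $n\langle m\rangle$ stand for $m$ repeated $n\ge 0$ times. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Lee--Sakuma~\cite{LS}]
\label{thm:main}
Fix an integer $m\ge 3$, and put
\[
r_0=[m+1,m,m],\qquad
r_i=[m+1,m-1,(i-1)\langle m\rangle,m+1,m]\quad (i\ge 1).
\]
The presentation $G=\langle a,b \mid u_{r_0},u_{r_1},u_{r_2},\dots\rangle$ satisfies $C(4)$ and $T(4)$, and the group $G$ is non-Hopfian.
\end{theorem}

In \cite{LS} the case $m=3$ is proved in detail and the general case is stated. That proof defines an endomorphism by explicit words, and checks by word computations that it is onto, that it carries each relator to the next, and that it kills a certain element. The condition $C(4)$ is obtained by an induction on continued fractions, which rests on the analysis of the words $u_r$ in \cite{LS2}; see also \cite{KL} for the case of a single relator.

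Our starting point is that the sequence $\infty,r_0,r_1,\dots$ is a forward orbit of a matrix in $GL_2(\ZZ)$. Thus $G$ is obtained from the fundamental group of the four-punctured sphere by killing the forward orbit of a loop under a homeomorphism. The homeomorphism induces an epimorphism of $G$, with nothing to compute. If this epimorphism were injective, then $u_{r_0}$ would be a consequence of the other relators, which $C(4)$ and $T(4)$ forbid. To prove $C(4)$, we read each relator along a line in the plane, mark the four lattice points closest to the line, and show that no piece passes two of them. All $m\ge3$ are treated at once. Beyond the definitions, the only result of group theory that we quote is Greendlinger's lemma.

Several ingredients are borrowed. The reading of $u_r$ along a line is taken from \cite{LS2}, and linear homeomorphisms of the four-punctured sphere were used to construct epimorphisms of $2$-bridge link groups by Ohtsuki, Riley and Sakuma~\cite{ORS}. The idea of shifting the relators and the observation giving $T(4)$ are in \cite{LS}. Killing half an orbit of an automorphism is a standard way to produce epimorphisms. Our four marked points are a geometric form of the decomposition $(S_1,S_2,S_1,S_2)$ of \cite{LS2}, and cutting a word at the lattice point closest to a line is familiar from the theory of Christoffel words~\cite{BLRS}.

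Section~\ref{sec:preliminaries} sets up the words $u_r$, their description by lines, and the small cancellation terminology. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Upper presentations of $2$-bridge link groups}
\label{subsec:presentation}

Let $H$ be the group generated by the half-turns of $\RR^2$ about the points of $\ZZ^2$. Then $\PS=(\RR^2-\ZZ^2)/H$ is a four-punctured sphere. A line of slope $r\in\QQ\cup\{\infty\}$ that misses $\ZZ^2$ covers a simple loop $\alpha_r$ in $\PS$, which depends only on $r$ up to isotopy. Put $\Pi=\pi_1(\PS)$.

The segments $\{0\}\times(0,1)$ and $\{1\}\times(0,1)$ project to disjoint arcs in $\PS$. We label them $a$ and $b$, and co-orient them from left to right. Their complement is an open annulus with core $\alpha_\infty$. By van Kampen's theorem, recording the signed crossings of a loop with the two arcs gives an epimorphism
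\[
\pi:\Pi\longrightarrow F(a,b)
\]
onto the free group, whose kernel is the normal closure of $\alpha_\infty$. For integers $j$ and $k$, a left-to-right crossing of $\{j\}\times(k,k+1)$ is recorded as $a$ or $b$ according as $j$ is even or odd, with exponent $(-1)^k$. Hence, for $r=q/p$ in lowest terms with $0<q<p$, the map $\pi$ sends $\alpha_r$, up to conjugation and inversion, to
\[
u_r=a^{\epsilon_0}b^{\epsilon_1}\cdots a^{\epsilon_{2p-2}}b^{\epsilon_{2p-1}},
\qquad \epsilon_j=(-1)^{\lfloor jq/p\rfloor}.
\]
This cyclically reduced word is the relator of the {\it upper presentation} of the $2$-bridge link group of slope $r$ (see \cite[Sections~3 and~4]{LS2}). It is the word displayed in \cite[Section~2.1]{LS}, because $\epsilon_p=(-1)^q$ and $\epsilon_{p+j}=-\epsilon_{p-j}$ for $0<j<p$.

\subsection{Reading the relators along lines}

Let $r=q/p$ be as above, and put $v=(p,q)$. The linear form $\det(v,\cdot)=py-qx$ maps $\ZZ^2$ onto $\ZZ$ with kernel $\ZZ v$.

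\begin{definition}
A {\it median} of slope $r$ is a line $L$ with equation $py-qx=k+\frac12$, where $k\in\ZZ$. The {\it markers} of $L$ are the lattice points at which $py-qx$ equals $k$ or $k+1$.
\end{definition}

The markers form two cosets of $\ZZ v$, one on each side of $L$. Any two medians of the same slope differ by a lattice translation. We say that a point lies {\it between} two medians if it is above one and below the other.

For $j\in\ZZ$, let $h_L(j)$ be the integer part of the height of $L$ at $x=j$. Consider a word $w$ of length $2p$, with letters numbered $0,\dots,2p-1$, in which the two generators alternate (either may come first). We say that $w$ is {\it read along} $L$ if, for some fixed sign $\epsilon$, its $j$-th letter has exponent $\epsilon(-1)^{h_L(j)}$ for every $j$. Such a word is determined by $L$ and its initial letter. Since $h_L(j+2p)=h_L(j)+2q$, the cyclic permutation of $w$ starting at the $t$-th letter is read along $L-(t,0)$.

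\begin{lemma}
\label{lem:reading}
{\rm (1)} Each cyclic permutation of $u_r^{\pm1}$ is read along a median of slope $r$.

{\rm (2)} Let $w$ and $w'$ be read along medians $L$ and $L'$, possibly of different slopes, and suppose that their first $n+1$ letters agree. Then $L'$ can be chosen so that no lattice point of the strip $0\le x\le n$ lies between $L$ and $L'$.
\end{lemma}

\begin{proof}
(1) The word $u_r$ is read along the median $L$ given by $py-qx=\frac12$. The half-turn $(x,y)\mapsto(2p-1-x,-y)$ takes $L$ to a median $L^*$ with $h_{L^*}(j)=-1-h_L(2p-1-j)$, so $u_r^{-1}$ is read along $L^*$. Cyclic permutations were dealt with above.

(2) Translate $L'$ vertically by an integer so that $h_{L'}(0)=h_L(0)$. As the slopes lie in $(0,1)$, the functions $h_L$ and $h_{L'}$ increase by $0$ or $1$ at each step, and they increase by $1$ exactly where the exponent of the corresponding word changes. Hence they agree at $0,1,\dots,n$.
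\end{proof}

\subsection{Small cancellation theory}

We follow \cite[Chapter~V]{LyS}. Let $R$ be a {\it symmetrized} set, that is, a set of cyclically reduced words closed under inversion and cyclic permutation. A {\it piece} is a nonempty common initial subword of two distinct elements of $R$. The condition $C(4)$ says that no element of $R$ is a concatenation of fewer than four pieces. The condition $T(4)$ says that if $w_1,w_2,w_3\in R$ and no two of them are mutually inverse, then one of $w_1w_2$, $w_2w_3$, $w_3w_1$ is reduced. A presentation satisfies these conditions if the symmetrized set generated by its relators does.

We use Greendlinger's lemma in the following form (see \cite[Section~V.4]{LyS} or \cite[Theorem~9.4]{MW}).

\begin{lemma}
\label{lem:greendlinger}
Let $R$ be a symmetrized set satisfying $C(4)$ and $T(4)$, and let $w$ be a nonempty cyclically reduced word in the normal closure of $R$. Then some element of $R$ is a concatenation of a nonempty subword of a cyclic permutation of $w$ and at most two pieces.
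\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Define vectors $e_i, v_i\in\ZZ^2$, for all $i\in\ZZ$, by
\begin{gather*}
e_0=(m+1,1),\qquad e_1=(m^2,m-1),\qquad e_{i+1}=me_i+e_{i-1},\\
v_i=(m+1)e_i+me_{i+1}.
\end{gather*}
Since $\det(e_0,e_1)=-1$, every pair $(e_i,e_{i+1})$ is a basis of $\ZZ^2$, and every $v_i$ is primitive. The matrix $\Phi\in GL_2(\ZZ)$ with $\Phi e_0=e_1$ and $\Phi e_1=e_2$ satisfies $\Phi e_i=e_{i+1}$, and hence $\Phi v_i=v_{i+1}$, for all $i$. Writing $x(P)$ for the abscissa of a point $P$, we have
\begin{equation}
\label{eq:increasing}
0<x(e_0)<x(e_1)<x(e_2)<\cdots.
\end{equation}

\begin{lemma}
\label{lem:orbit}
The vector $v_i$ has slope $r_i$ for $i\ge0$, and $v_{-1}$ has slope $\infty$.
\end{lemma}

\begin{proof}
Represent a convergent $q/p$ by the vector $(p,q)$, and apply the usual recurrence for convergents. For $i\ge1$, the convergents of $r_i$ are $e_0,\dots,e_i$, followed by
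\[
(m+1)e_i+e_{i-1}=e_i+e_{i+1}
\quad\text{and}\quad
m(e_i+e_{i+1})+e_i=v_i.
\]
Those of $r_0$ are $e_0$, then $(m^2+m+1,m)=e_0+e_1$, and then $v_0$. Finally $e_{-1}=(-m,-1)$, which gives $v_{-1}=(0,-1)$.
\end{proof}

For $i<0$ we define $r_i$ to be the slope of $v_i$. For $k\in\ZZ$, let $N_k$ be the normal closure in $\Pi$ of the loops $\alpha_{r_i}$ with $i\ge k$. Since $r_{-1}=\infty$, the map $\pi$ identifies $\Pi/N_{-1}$ with $G$.

\begin{lemma}
\label{lem:shift}
There is an epimorphism $f:G\to G$ which is injective only if $N_0=N_1$.
\end{lemma}

\begin{proof}
The matrix $\Phi$ preserves $\ZZ^2$ and normalizes $H$. It therefore induces a homeomorphism of $\PS$, which takes $\alpha_{r_i}$ to $\alpha_{r_{i+1}}$. A corresponding automorphism $\varphi$ of $\Pi$ satisfies $\varphi(N_k)=N_{k+1}\subset N_k$ for all $k$. So $\varphi$ induces an epimorphism $f$ of $\Pi/N_{-1}$, with kernel $N_{-2}/N_{-1}$. If $N_{-2}=N_{-1}$, then applying $\varphi^2$ gives $N_0=N_1$.
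\end{proof}

The next lemma is the geometric content of the condition $C(4)$.

\begin{lemma}
\label{lem:markers}
Let $L$ and $L'$ be distinct medians of slopes $r_i$ and $r_j$, where $i,j\ge0$. If no lattice point of a closed vertical strip $\Sigma$ lies between $L$ and $L'$, then $\Sigma$ contains at most one marker of $L$.
\end{lemma}

\begin{proof}
Write $(s,t)_e$ for $se_i+te_{i+1}$. By \eqref{eq:increasing}, the abscissa of this point increases with $s$ and with $t$. We have $v_i=(m+1,m)_e$. Let $v_j=(A,B)_e$, and consider the linear forms
\[
\lambda(se_i+te_{i+1})=(m+1)t-ms,\qquad
\lambda'(se_i+te_{i+1})=At-Bs.
\]
These are $\det(v_i,\cdot)$ and $\det(v_j,\cdot)$ multiplied by the same sign $\det(e_i,e_{i+1})$. So $L$ and $L'$ are level lines of $\lambda$ and $\lambda'$, and the two forms either both increase upwards or both increase downwards.

After a lattice translation, $L$ is the line $\lambda=\frac12$. Put $c=(1,1)_e$, so that $\lambda(c)=1$. In order of increasing abscissa, the markers of $L$ are
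\[
\dots,\ 0,\ c,\ v_i,\ v_i+c,\ 2v_i,\ \dots.
\]
Suppose that $\Sigma$ contains two of them. Then it contains two consecutive ones, and after translating by a multiple of $v_i$ we may assume that these are $0$ and $c$, or $c$ and $v_i$. We derive a contradiction in each of three cases.

\medskip
\noindent{\bf Case 1.} $j=i$.
Here $L'$ is a line $\lambda=k+\frac12$ with $k$ a nonzero integer. The form $\lambda$ takes the values $0$ and $1$ at our two markers, so one of them lies between $L$ and $L'$.

\medskip
\noindent{\bf Case 2.} $j>i$ or $j=i-1$.
We first check that
\begin{equation}
\label{eq:cone}
A<B\quad\text{and}\quad 2A<B.
\end{equation}
As $m\ge3$, the coordinates of $e_{i+1}=(0,1)_e$ and $e_{i+2}=(1,m)_e$ satisfy both inequalities. If $j>i$, then $v_j$ is a positive combination of these two vectors, and \eqref{eq:cone} follows. If $j=i-1$, then $v_j=(-m^2,m+1)_e$, and \eqref{eq:cone} is clear.

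If $\Sigma$ contains $0$ and $c$, put $P=0$ and $Q=c$. Otherwise $\Sigma$ contains $(1,1)_e$ and $(m+1,m)_e$, and we put $P=(2,1)_e$ and $Q=(3,3)_e$; these points lie in $\Sigma$ because $m\ge3$. The pair $(\lambda(P),\lambda(Q))$ is $(0,1)$ or $(1-m,3)$, so $\lambda(P)<\frac12<\lambda(Q)$. Each of $P$ and $Q$ is on the same side of $L'$ as of $L$, and therefore $\lambda'(P)<\lambda'(Q)$. But $\lambda'(Q-P)$ equals $A-B$ or $2A-B$, which is negative by \eqref{eq:cone}.

\medskip
\noindent{\bf Case 3.} $j\le i-2$.
Since $v_i-c=(m,m-1)_e$, the width of $\Sigma$ is at least $x(c)$. By \eqref{eq:increasing},
\[
x(v_j)=x(e_{j+2})+mx(e_j)\le x(e_i)+mx(e_i)\le x(e_i)+x(e_{i+1})=x(c).
\]
Hence $\Sigma$ meets every coset of $\ZZ v_j$, and so contains two markers of $L'$. This is impossible by Case~2, applied with $L$ and $L'$ interchanged.
\end{proof}

Let $R$ be the symmetrized set generated by the words $u_{r_i}$ with $i\ge0$.

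\begin{lemma}
\label{lem:cancellation}
The set $R$ satisfies $C(4)$ and $T(4)$.
\end{lemma}

\begin{proof}
Each element of $R$ begins with a power of one generator and ends with a power of the other. If $w_1w_2$, $w_2w_3$ and $w_3w_1$ all admitted cancellation, then $w_1,w_2,w_3$ would begin with powers of three different generators. So $T(4)$ holds.

Let $w\in R$ have length $2p$. By Lemma~\ref{lem:reading}(1), it is read along a median $L$. Suppose that the letters of $w$ numbered $t,\dots,t+n$ form a piece $z$. The cyclic permutation $w_1$ of $w$ that starts at the $t$-th letter is read along $L_1=L-(t,0)$, and some $w_2\in R$ other than $w_1$ also begins with $z$. By Lemma~\ref{lem:reading}, $w_2$ is read along a median $L_2$ such that no lattice point of the strip $0\le x\le n$ lies between $L_1$ and $L_2$. We have $L_1\ne L_2$, because $w_1$ and $w_2$ are distinct words with the same initial letter. Lemma~\ref{lem:markers} now shows that at most one marker of $L$ has its abscissa among $t,\dots,t+n$.

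On the other hand, four markers of $L$, two from each coset, have abscissas among $0,\dots,2p-1$. Hence at least four pieces are needed to make up $w$.
\end{proof}

\begin{lemma}
\label{lem:kernel}
We have $N_0\ne N_1$.
\end{lemma}

\begin{proof}
Let $R'\subset R$ be the symmetrized set generated by the words $u_{r_i}$ with $i\ge1$. It inherits $C(4)$ and $T(4)$ from $R$. If $N_0=N_1$, then applying $\pi$ shows that $u_{r_0}$ lies in the normal closure of $R'$. By Lemma~\ref{lem:greendlinger}, some $w\in R'$ is a concatenation of an initial subword $y$ of a cyclic permutation $w_0$ of $u_{r_0}$ and at most two pieces. By \eqref{eq:increasing}, $w_0$ is shorter than $w$, so $y$ is itself a piece with respect to $R$. Thus $w$ is a concatenation of at most three pieces, contrary to Lemma~\ref{lem:cancellation}.
\end{proof}

By Lemmas~\ref{lem:shift} and~\ref{lem:kernel}, the epimorphism $f$ is not injective. Together with Lemma~\ref{lem:cancellation}, this proves Theorem~\ref{thm:main}.
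\qed

\begin{remark}
The proof also identifies the kernel of $f$. It is $N_{-2}/N_{-1}$, which is the normal closure in $G$ of the single element $u_{r_{-2}}$. Since
\[
v_{-2}=v_0-mv_{-1}=(m^3+m^2+2m+1,\ m^2+m+1),
\]
we have $r_{-2}=[m,m,m+1]$. For $m=3$ this is the slope $[3,3,4]$ that provides the kernel element in \cite{LS}.
\end{remark}

\end{document}
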